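\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[Ideals in Lie algebroids and Poisson embeddings]{Ideals in Lie algebroids and the failure of Kodaira embedding for Poisson manifolds}
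\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the embedding theorems of Kodaira and Segre both fail in holomorphic Poisson geometry. There are two explicit Poisson structures on $\PP^4$ such that every Poisson map from their product to a projective space, of any dimension and with any Poisson structure, factors through one of the two factors. In particular, a Poisson Fano manifold need not be a Poisson submanifold of a projective space. The obstruction comes from the adjoint representation of the Lie algebroid of a symplectic leaf. As an application, we show that the Segre product of two quantized polynomial algebras need not be a quotient of a quantized polynomial algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The adjoint representation of a Lie algebroid exists in general only up to homotopy \cite{ArCr12}, and Drummond, Jotz Lean and Ortiz describe the ideals of the Lie algebroid by means of its subrepresentations \cite{DJO15}. Ideals of the simplest kind appear whenever a Poisson manifold $X$ lies in a larger one $W$: the conormal bundle is an ideal in $T^*W|_X$, with quotient $T^*X$. Whether $X$ can be embedded in $W$ therefore depends on which quotients the Lie algebroid $T^*W|_X$ is able to have. This paper uses the adjoint representation to restrict these quotients when $W$ is a complex projective space.

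\medskip

By Kodaira's theorem, a compact complex manifold with a positive line bundle embeds in a projective space. On a holomorphic Poisson manifold $X$, the relevant line bundles are the \emph{Poisson line bundles}, that is, the rank one representations of $T^*X$ \cite{Pol97,GuPy13}. An ample one makes the homogeneous coordinate ring of $X$ a graded Poisson algebra, which is the semiclassical form of a noncommutative projective variety. It also produces generalized K\"ahler metrics, much as an ample line bundle produces K\"ahler metrics \cite{Gua07}. Every Poisson Fano manifold has an ample Poisson line bundle, namely its anticanonical bundle. This leads to the following question.
\begin{quote}
\emph{Is every compact complex Poisson manifold with an ample Poisson line bundle a Poisson submanifold of some $\PP^N$, for some Poisson structure on $\PP^N$?}
\end{quote}
Druel, Pereira, Pym and Touzet prove, in answer to a question of Pym, that a compact holomorphic symplectic manifold of positive dimension has no such embedding \cite{DPPT22}. A Poisson line bundle on a symplectic manifold is flat, and hence not ample, so their theorem does not decide the question above. On the positive side, quantum Segre embeddings have been constructed for diagonal brackets \cite{AGG22}, and have been studied for products of two quantum lines \cite{VR96}. As far as we know, the question was open even for Fano manifolds.

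Our main result is that the answer is no, already for a product of two projective spaces (Theorem \ref{main}). We give two Poisson structures on $\PP^4$ such that every Poisson map $\PP^4\times\PP^4\to\PP^N$ factors through a projection. No restriction is placed on $N$, on the degree of the map, or on the Poisson structure of $\PP^N$.

The reason is a general constraint on Poisson submanifolds of projective space (Theorem \ref{leaves}). If a symplectic leaf contains a single compact curve, then on the universal cover of the \emph{whole} leaf the transverse variations of the symplectic class are finite linear combinations of Chern classes of holomorphic line bundles. In the product, one factor supplies the curve and the other supplies a variation that is not of this form.

We give three further applications of the method. None of the affine cones over $\PP^4\times\PP^4$ embeds, near its vertex, in any Poisson manifold (Theorem \ref{cones}). The corresponding quantum Segre products are not quotients of quantized polynomial algebras (Corollary \ref{quantum}). Finally, Hodge theory yields a second counterexample, of dimension six, in which all symplectic leaves are algebraic (Theorem \ref{K3}).

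\medskip

Several ingredients are classical. The periods that we use are the abelian part of the monodromy of Crainic and Fernandes \cite{CrFe03,CrFe04}, which goes back to Almeida and Molino \cite{AlMo85}. It is well known that a transitive Lie algebroid with trivial centre is integrable through its adjoint representation \cite{Mac05,CrFe03}. Variations of the symplectic class are identified with Chern classes in the Duistermaat--Heckman theorem and in its extension to Poisson manifolds of compact types \cite{CFM19}. The incompatibility of flatness with ampleness underlies the work of Polishchuk on degeneracy loci \cite{Pol97}.

Section 2 collects background on holomorphic Lie algebroids and Poisson maps. Section 3 attaches a cohomology class to each character of the adjoint representation, and computes it when the character vanishes on the centre. Section 4 applies this to leaves mapping to projective space. Section 5 contains the counterexamples. The Jacobi identities that they require are checked in the appendix.

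\section{Holomorphic Lie algebroids and Poisson manifolds.}

All manifolds, maps, bundles and brackets are holomorphic, unless we say otherwise, and sections are local sections. Our references for this section are \cite{Mac05,Pol97}.

\subsection{Definitions and examples.}
A Lie algebroid $(A,\rho,[\cdot\,,\cdot])$ over a connected manifold $S$ is \emph{transitive} if $\rho\colon A\to TS$ is surjective. Its \emph{isotropy bundle} is then $\g=\ker\rho$.

\begin{example}
The cotangent bundle of a Poisson manifold $X$ is a Lie algebroid, with $\rho(dF)=\{F,\cdot\}$ and $[dF,dG]=d\{F,G\}$. Its restriction to a symplectic leaf $S$ is a transitive Lie algebroid, which we denote by $A_S=T^*X|_S$. The isotropy bundle of $A_S$ is the conormal bundle of $S$. Leaves are always given their own manifold topology.
\end{example}

\begin{definition}
A \emph{Poisson line bundle} on $X$ is a representation of $T^*X$ on a line bundle. Equivalently, it is a line bundle together with a Poisson vector field $v_e$ for each local frame $e$, such that $v_{ge}=v_e+\{\cdot\,,\log g\}$ for every invertible function $g$.
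\end{definition}

Tensor products and duals of Poisson line bundles are Poisson line bundles. If the Poisson bivector vanishes along a smooth hypersurface $H$, then $\OO(H)$ is a Poisson line bundle: a frame $e$ is a meromorphic function, and $v_e=\{\cdot\,,\log e\}$ is holomorphic.

\begin{example}
A Poisson bracket on $\C[z_0,\dots,z_N]$ is \emph{quadratic} if all the $\{z_i,z_j\}$ are quadratic forms. It restricts to the homogeneous functions of degree zero, and so defines a Poisson structure on $\PP^N$. The formula $v_e=\{\cdot\,,\log e\}$, for $e$ homogeneous of degree one, makes $\OO(1)$ a Poisson line bundle.
\end{example}

\subsection{Poisson maps.}\label{maps}
Let $f\colon X\to W$ be a Poisson map. Then $T^*W$ acts on $X$, so that the vector bundle $f^*T^*W$ is a Lie algebroid over $X$. In coordinates $y_i$ on $W$, the anchor sends the frame element $dy_i$ to $\{y_i\circ f,\cdot\}$, and the bracket of $dy_i$ and $dy_j$ is the section pulled back from $d\{y_i,y_j\}$. The transpose of the differential,
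\[
\Phi\colon f^*T^*W\longrightarrow T^*X,\qquad dy_i\longmapsto d(y_i\circ f),
\]
is a morphism of Lie algebroids. The anchor is tangent to every leaf $S$ of $X$, so we obtain a morphism of Lie algebroids over $S$,
\begin{equation}\label{Phi}
\Phi\colon B\longrightarrow A_S,\qquad B=(f^*T^*W)|_S .
\end{equation}
The anchor of $B$ is the transpose of $d(f|_S)$ followed by the isomorphism $T^*S\cong TS$. Its image at $x$ is therefore the symplectic orthogonal of $\ker d_x(f|_S)$. In particular, $B$ is transitive exactly where $f|_S$ is an immersion.

\subsection{The adjoint representation.}\label{adjoint}
Let $A\to S$ be transitive. A \emph{flat splitting} over an open set $U\subset S$ is a bracket-preserving bundle map $\sigma\colon TU\to A|_U$ with $\rho\circ\sigma=\mathrm{id}$. We include the standard proof of the next lemma, because we need it in the holomorphic category.

\begin{lemma}
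Flat splittings exist locally.
\end{lemma}

\begin{proof}
On a small polydisc with coordinates $x_1,\dots,x_n$, we look for commuting sections $a_i$ with $\rho(a_i)=\partial_i$. Choose any $a_n$ with $\rho(a_n)=\partial_n$. Over $H=\{x_n=0\}$, the bundle $\rho^{-1}(TH)$ is a transitive Lie algebroid, so by induction it has such sections $a_1,\dots,a_{n-1}$. Extend them by solving the linear ordinary differential equations $[a_n,a_i]=0$. Then $\rho(a_i)$ commutes with $\partial_n$ and equals $\partial_i$ on $H$, so it equals $\partial_i$. For $i,j<n$, the section $[a_i,a_j]$ commutes with $a_n$ and vanishes on $H$, so it is zero.
\end{proof}

Since $\rho$ is onto, the adjoint complex $A\to TS$ is quasi-isomorphic to $\g$. The adjoint representation up to homotopy thus reduces to the honest representation $\kappa\mapsto[a,\kappa]$ of $A$ on $\g$. Its subrepresentations are the subbundles of $A$ whose sections form an ideal. These are the most elementary of the ideals discussed in \cite{DJO15}.

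A flat splitting $\sigma$ defines a flat connection $\nabla^\sigma_Y=[\sigma Y,\cdot\,]$ on $\g|_U$, acting by derivations of the fibrewise bracket. Hence $\g$ is a locally trivial bundle of Lie algebras, and the centres of its fibres form an ideal $\z\subset\g$, the \emph{centre} of $A$. For two flat splittings we have
\begin{equation}\label{change}
\nabla^{\sigma'}=\nabla^{\sigma}+\ad(\sigma'-\sigma).
\end{equation}
So these connections agree on $\z$, and $\z$ is a flat vector bundle over all of $S$.

\section{Characters and their periods.}

In this section $A\to S$ is a transitive Lie algebroid, with isotropy bundle $\g$ and centre $\z$.

\subsection{The class of a character.}

\begin{definition}
A \emph{character} of $A$ is a morphism from the adjoint representation to the trivial one, that is, a bundle map $\chi\colon\g\to S\times\C$ such that
\begin{equation}\label{char}
\chi([a,\kappa])=\rho(a)\bigl(\chi(\kappa)\bigr)
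\end{equation}
for all sections $a$ of $A$ and $\kappa$ of $\g$.
\end{definition}

A character vanishes on $[\g,\g]$ and is parallel for every $\nabla^\sigma$. Let $\sigma$ and $\sigma'=\sigma+\theta$ be flat splittings. Then
\[
[\sigma Y,\theta Z]-[\sigma Z,\theta Y]+[\theta Y,\theta Z]=\theta[Y,Z].
\]
Applying $\chi$ shows that the $1$-form $\chi\circ\theta$ is closed. Flat splittings $\sigma_i$ on an open cover $\{U_i\}$ therefore give a \v{C}ech cocycle
\begin{equation}\label{cocycle}
\alpha_{ij}=\chi\circ(\sigma_j-\sigma_i)
\end{equation}
with values in the sheaf $\Omega^1_{\rm cl}$ of closed $1$-forms. Other splittings $\sigma_i'$ change it by the coboundary of the closed forms $\chi\circ(\sigma'_i-\sigma_i)$. Let $\delta\colon H^1(S,\Omega^1_{\rm cl})\to H^2(S,\C)$ be the connecting map of the sequence $0\to\C\to\OO\to\Omega^1_{\rm cl}\to0$.

\begin{definition}
The \emph{class} of $\chi$ is $[\chi]=\delta[\alpha_{ij}]\in H^2(S,\C)$. The \emph{period group} $\Per(\chi)\subset\C$ is the additive group generated by the values of $[\chi]$ on continuous maps from the $2$-sphere to $S$.
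\end{definition}

The class is compatible with restriction to open sets and with pullback to covering spaces. Moreover, a morphism $\Phi\colon B\to A$ of transitive Lie algebroids over $S$ carries flat splittings to flat splittings. Hence $\chi\circ\Phi$, which is a character of $B$, satisfies
\begin{equation}\label{functorial}
[\chi\circ\Phi]=[\chi].
\end{equation}

\begin{example}\label{casimir}
Suppose that $c_1,\dots,c_r$ are Casimir functions whose differentials form a frame of the conormal bundle of a leaf $S$. Since $[dF,dc_k]=0$ for all $F$, any choice of constants $\chi(dc_k)$ defines a character of $A_S$. Up to sign, its periods are the derivatives of symplectic area in the corresponding transverse direction \cite{CrFe04}. We shall not need this interpretation in the proofs.
\end{example}

\begin{example}\label{product}
Let $S_1\subset X_1$ and $S_2\subset X_2$ be leaves. Then $S_1\times S_2$ is a leaf of $X_1\times X_2$, and its Lie algebroid is $A_{S_1}\times A_{S_2}$. A character $\chi$ of $A_{S_2}$, extended by zero on the isotropy of the first factor, is a character of the product. Using products of flat splittings, one sees that its class is $\pr_2^*[\chi]$.
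\end{example}

\subsection{Characters that vanish on the centre.}

\begin{proposition}\label{chern}
Let $\chi$ be a character of $A$ with $\chi(\z)=0$. Then there are holomorphic line bundles $M_1,\dots,M_r$ on the universal cover $\widetilde S$, and complex numbers $\lambda_1,\dots,\lambda_r$, such that the pullback of $[\chi]$ to $\widetilde S$ equals $\sum_k\lambda_k\,c_1(M_k)$. In particular, $\Per(\chi)$ is finitely generated.
\end{proposition}

\begin{proof}
Spheres lift to $\widetilde S$, so the first claim gives $\Per(\chi)\subset\sum_k\Z\lambda_k$, and the second claim follows. We may therefore assume that $S$ is simply connected.

Let $(\h,\chi_0)$ be the fibre of $(\g,\chi)$ at one point, and let $K\subset GL(\h)$ be the algebraic group of Lie algebra automorphisms that preserve $\chi_0$. Since $\chi_0([\h,\h])=0$, we have $\ad\h\subset\Lie K$. Let $G$ be the smallest algebraic subgroup of $GL(\h)$ whose Lie algebra contains $\ad\h$. It is a connected subgroup of $K$. It is normal in $K$, because $K$ normalizes $\ad\h$.

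Cover $S$ by polydiscs $U_i$ carrying flat splittings $\sigma_i$. By parallel transport, all the fibres of $(\g,\chi)$ are isomorphic. So we can choose trivializations $e_i\colon U_i\times\h\to\g|_{U_i}$ that are $\nabla^{\sigma_i}$-parallel, preserve brackets, and satisfy $\chi\circ e_i=\chi_0$. Put
\[
g_{ij}=e_i^{-1}e_j\colon U_i\cap U_j\to K,\qquad \theta_{ij}=e_i^{-1}\circ(\sigma_j-\sigma_i).
\]
By \eqref{change}, the condition that $e_j=e_ig_{ij}$ is $\nabla^{\sigma_j}$-parallel reads
\begin{equation}\label{MC}
dg_{ij}\,g_{ij}^{-1}=-\ad\theta_{ij}.
\end{equation}
The right-hand side has values in $\Lie G$. Hence the image of the cocycle $g_{ij}$ in $K/G$ is locally constant. As $S$ is simply connected, this image is the coboundary of a constant cochain. After multiplying each $e_i$ by a constant element of $K$, we may thus assume that all the $g_{ij}$ take values in $G$.

Since $\chi_0$ vanishes on the centre of $\h$, it defines a linear form on $\ad\h$, which is zero on $[\ad\h,\ad\h]$. By a theorem of Chevalley, a linear Lie algebra and its algebraic hull have the same derived algebra \cite[II.7.8 and II.7.9]{Bor91}. That is,
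\[
\Lie[G,G]=[\Lie G,\Lie G]=[\ad\h,\ad\h].
\]
So any linear extension of $\chi_0$ to $\Lie G$ descends to the Lie algebra of $G/[G,G]$. This group is a connected commutative linear algebraic group, and is therefore isomorphic to $(\C^*)^r\times\C^{r'}$. Consequently there are algebraic homomorphisms $\psi_1,\dots,\psi_r\colon G\to\C^*$ and $\mu\colon G\to\C$, and constants $a_k$, such that
\[
\chi_0(\kappa)=\sum_ka_k\,d\psi_k(\ad\kappa)+d\mu(\ad\kappa),\qquad\kappa\in\h .
\]
Combining this with \eqref{cocycle} and \eqref{MC} gives
\[
\alpha_{ij}=\chi_0\circ\theta_{ij}=-\sum_ka_k\,d\log\psi_k(g_{ij})-d\bigl(\mu(g_{ij})\bigr).
\]
The functions $\mu(g_{ij})$ form a cocycle in $\OO$, so $\delta$ annihilates the last term. The functions $\psi_k(g_{ij})$ are the transition functions of a line bundle $M_k$, and $\delta[d\log\psi_k(g_{ij})]=\pm2\pi i\,c_1(M_k)$.
\end{proof}

\section{Symplectic leaves in projective space.}

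We now show that one compact curve in a leaf suffices to remove the centre of the ambient Lie algebroid along the entire leaf.

\begin{theorem}\label{leaves}
Let $f\colon X\to\PP^N$ be a Poisson map, for any Poisson structure on $\PP^N$. Let $S$ be a leaf of $X$ such that $f|_S$ has discrete fibres, and let $S^\circ\subset S$ be the open set where $f|_S$ is an immersion. Assume that there is a non-constant map $\gamma\colon C\to S$, from a compact connected Riemann surface, whose image meets $S^\circ$. Then for every character $\chi$ of $A_S$:
\begin{enumerate}
\item the pullback of $[\chi]$ to the universal cover of $S^\circ$ is a finite complex linear combination of first Chern classes of holomorphic line bundles;
\item the group $\Per(\chi)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{remark}
If $f$ is an embedding or an immersion, then $S^\circ=S$, and the only hypothesis is that $S$ contains a compact curve.
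\end{remark}

The theorem follows from Proposition \ref{chern} and the two lemmas below. In both, $B$ is the Lie algebroid \eqref{Phi}. The first lemma does not use the curve.

\begin{lemma}\label{codim}
If $f|_S$ has discrete fibres, then $\Delta=S\setminus S^\circ$ is an analytic subset of codimension at least two.
\end{lemma}

\begin{proof}
By the constant rank theorem, a map with discrete fibres is an immersion at a general point of each submanifold. So $\Delta$ is a proper analytic subset. Suppose that it has a component of codimension one. Choose a point $x$ near which $\Delta$ is a smooth hypersurface and $f|_\Delta$ is an immersion. Then $E=\ker d_x(f|_S)$ is nonzero and $E\cap T_x\Delta=0$, so $E$ is a line.

By \S\ref{maps}, $\Delta$ is the locus where the anchor of $B$ is not surjective. The rank of the anchor of a Lie algebroid is constant along its leaves, so $\rho(B_x)\subset T_x\Delta$. On the other hand, $\rho(B_x)$ is the symplectic orthogonal of the line $E$, and hence contains $E$. This is a contradiction.
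\end{proof}

\begin{lemma}\label{centre}
Under the hypotheses of Theorem \ref{leaves}, the transitive Lie algebroid $B|_{S^\circ}$ has trivial centre.
\end{lemma}

\begin{proof}
Suppose that the centre $\z$ has rank $r\geq1$. By \S\ref{adjoint}, it is a flat bundle on $S^\circ$. Lemma \ref{codim} gives $\pi_1(S^\circ)=\pi_1(S)$, so $\z$ extends to a flat bundle on $S$. By Hartogs' theorem, the inclusion $\z\to B$ extends to a bundle map over $S$. Its pullback to $C$ is injective at some point, because $\gamma(C)$ meets $S^\circ$.

The map $f\circ\gamma$ is not constant, so $L=(f\circ\gamma)^*\OO(1)$ has positive degree. The Euler sequence embeds $\gamma^*B=(f\circ\gamma)^*T^*\PP^N$ in $(L^{-1})^{\oplus(N+1)}$. Taking $r$-th exterior powers and projecting to a suitable summand, we get a nonzero map
\[
\det\gamma^*\z\longrightarrow L^{-r}.
\]
The source is flat and so has degree zero, while the target has negative degree. No such map exists.
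\end{proof}

\begin{proof}[Proof of Theorem \ref{leaves}]
By Lemma \ref{centre}, Proposition \ref{chern} applies to the character $\chi\circ\Phi$ of $B|_{S^\circ}$. By \eqref{functorial}, the class of this character is $[\chi]|_{S^\circ}$. This proves (1), and shows that the periods of $[\chi]$ on spheres in $S^\circ$ generate a finitely generated group. Since $\Delta$ has real codimension at least four, every sphere in $S$ is homotopic to a sphere in $S^\circ$. This proves (2).
\end{proof}

\section{Poisson manifolds without projective embeddings.}

\subsection{A leaf containing a line.}
Consider the following vector fields on $\C^2$:
\[
\zeta_1=x^2\partial_x-4xy\,\partial_y,\qquad
\zeta_2=y^2\partial_y-4xy\,\partial_x,\qquad
\zeta_3=y^2\partial_x-x^2\partial_y .
\]
On $R_1=\C[x,y,p_1,p_2,p_3]$ we define a quadratic bracket by
\begin{equation}\label{first}
\begin{gathered}
\{x,y\}=0,\qquad \{p_i,x\}=\zeta_i(x),\qquad \{p_i,y\}=\zeta_i(y),\\
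\{p_1,p_2\}=4yp_1-4xp_2,\qquad \{p_1,p_3\}=6xp_3+4yp_2,\\
\{p_2,p_3\}=6yp_3-4xp_1 .
\end{gathered}
\end{equation}
The Jacobi identity is checked in Appendix \ref{jacobi}. Let $X_1$ be $\PP^4$ with the induced Poisson structure, let $\Pi\subset\C^5$ be the plane $p_1=p_2=p_3=0$, and let $\ell\subset X_1$ be the corresponding line.

\begin{lemma}\label{line}
The punctured plane $\Pi\setminus\{0\}$ lies in a single leaf $\widehat S_1$ of $\C^5$. The line $\ell$ lies in a single leaf $S_1$ of $X_1$, and $\dim S_1=2$.
\end{lemma}

\begin{proof}
The brackets $\{p_i,p_j\}$ vanish on $\Pi$. So the Hamiltonian vector field of $p_i$ is tangent to $\Pi$, where it equals $\zeta_i$. The three determinants $\det(\zeta_i,\zeta_j)$, for $i<j$, are
\[
-15x^2y^2,\qquad 4xy^3-x^4,\qquad 4x^3y-y^4 .
\]
Their only common zero is the origin, which proves the first claim.

On the chart $x\neq0$ of $X_1$, use the coordinates $t=y/x$ and $P_i=p_i/x$. The brackets $\{P_i,P_j\}$ vanish on $\ell$, and
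\[
\{P_1,t\}=-5t,\qquad\{P_2,t\}=5t^2,\qquad\{P_3,t\}=-1-t^3 .
\]
These functions have no common zero. Hence the Hamiltonian vector fields of the $P_i$ are tangent to $\ell$ and span $T\ell$, and the Poisson bivector has rank two along $\ell$. The same holds on the chart $y\neq0$, because $(x,y,p_1,p_2,p_3)\mapsto(y,x,p_2,p_1,-p_3)$ preserves \eqref{first}.
\end{proof}

\subsection{A leaf with too many periods.}
On $R_2=\C[u,v,s,z,w]$ we define a quadratic bracket by declaring $w$ to be a Casimir and setting
\begin{equation}\label{second}
\begin{gathered}
\{u,s\}=uw,\qquad\{u,z\}=uz,\qquad\{v,s\}=-vw,\qquad\{v,z\}=-vz,\\
\{s,z\}=0,\qquad\{u,v\}=w^2+wz+sz .
\end{gathered}
\end{equation}
This is a semiclassical generalized Weyl algebra, in the spirit of \cite{Bav92}. The Jacobi identity is again checked in Appendix \ref{jacobi}. Let $X_2$ be $\PP^4$ with the induced Poisson structure. Since $w$ is a Casimir, the chart $\C^4=\{w=1\}$ is a union of leaves of $X_2$, and its bracket is obtained by putting $w=1$ in \eqref{second}. On this chart the functions
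\[
b=ze^{-s},\qquad c=uv-s(z+1)
\]
are Casimirs. Consider their level set
\[
S_2=\{b=1,\ c=0\}=\{z=e^s,\ uv=h(s)\},\qquad h(s)=s(e^s+1).
\]
The zeros of $h$ are $0$ and the points $s_k=(2k+1)\pi i$, for $k\in\Z$. They are all simple:
\begin{equation}\label{derivatives}
h'(0)=2,\qquad h'(s_k)=-s_k .
\end{equation}
It follows that $S_2$ is a connected surface along which $db$ and $dc$ are independent. The brackets $\{u,s\}=u$, $\{v,s\}=-v$ and $\{u,v\}=h'(s)$ have no common zero on $S_2$. Hence $S_2$ is a leaf. By Example \ref{casimir}, there is a character $\chi$ of $A_{S_2}$ with
\[
\chi(db)=0,\qquad\chi(dc)=1 .
\]

\begin{lemma}\label{periods}
The group $\Per(\chi)$ is not finitely generated.
\end{lemma}

\begin{proof}
Let $U=\{u\neq0\}$ and $V=\{v\neq0\}$ in $S_2$. The coordinates $(u,s)$ and $(v,s)$ identify each of these sets with $\C^*\times\C$. Over $U$, the span of $du$ and $ds$ in $A_{S_2}$ is closed under the bracket, and the anchor maps it isomorphically to $TU$. The same holds for $dv$ and $ds$ over $V$. The resulting flat splittings are
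\[
\sigma_U(Y)=Y(s)\frac{du}{u}-\frac{Y(u)}{u}\,ds,\qquad
\sigma_V(Y)=-Y(s)\frac{dv}{v}+\frac{Y(v)}{v}\,ds .
\]
On $\C^4$ we have $uv=c+s(be^s+1)$. Along $S_2$ this gives $d(uv)=dc+se^s\,db+h'(s)\,ds$, and $Y(uv)=h'(s)Y(s)$ for $Y$ tangent to $S_2$. Therefore
\[
(\sigma_U-\sigma_V)(Y)=\frac{Y(s)\,d(uv)-Y(uv)\,ds}{uv}=\frac{Y(s)}{h(s)}\,(dc+se^s\,db).
\]
So $\chi\circ(\sigma_U-\sigma_V)=ds/h(s)$. Up to sign, the restriction of $[\chi]$ to $U\cup V$ is thus the Mayer--Vietoris coboundary of the class of $ds/h(s)$ in $H^1(U\cap V,\C)$.

Let $\gamma_k$ be a loop in $U\cap V$ on which $u=1$, and on which $s$ has winding number $1$ around $s_k$, winding number $-1$ around $0$, and winding number $0$ around the other zeros of $h$. It is contractible in $U$, because $u$ is constant. It is contractible in $V$, because $v=h(s)$ has winding number $1-1=0$. The two contracting discs form a sphere. By \eqref{derivatives}, the value of $[\chi]$ on this sphere is, up to sign,
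\[
\int_{\gamma_k}\frac{ds}{h(s)}=2\pi i\Bigl(-\frac1{s_k}-\frac12\Bigr)=-\frac{2}{2k+1}-\pi i .
\]
Subtracting the value for $k=0$, we find that $\Per(\chi)$ contains $4k/(2k+1)$ for every $k$. These rational numbers have unbounded denominators, so they lie in no finitely generated subgroup of $\C$.
\end{proof}

In particular, the compact curve cannot be omitted from Theorem \ref{leaves}.

\subsection{Failure of the Kodaira and Segre embeddings.}

\begin{theorem}\label{main}
Let $X=X_1\times X_2$ be $\PP^4\times\PP^4$ with the product of the Poisson structures \eqref{first} and \eqref{second}. For every $N$ and every Poisson structure on $\PP^N$, each Poisson map $f\colon X\to\PP^N$ factors through $X_1$ or through $X_2$. In particular, the Poisson Fano manifold $X$ has no Poisson embedding in a projective space.
\end{theorem}

\begin{proof}
Write $f^*\OO(1)=\OO(m,n)$, with $m,n\geq0$. If $m=0$ or $n=0$, then $f$ is constant on the fibres of one of the projections, and so factors through it. Suppose instead that $m,n>0$. Then $f^*\OO(1)$ is ample, so $f$ has finite fibres.

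Consider the leaf $S=S_1\times S_2$. By Lemma \ref{line}, $\ell\times S_2$ is a hypersurface in $S$. By Lemma \ref{codim}, this hypersurface meets $S^\circ$. Hence there is a point $\eta\in S_2$ such that the compact curve $\ell\times\{\eta\}$ meets $S^\circ$. Theorem \ref{leaves} now shows that every character of $A_S$ has a finitely generated period group.

By Example \ref{product}, however, $A_S$ has a character with class $\pr_2^*[\chi]$. Its period group is $\Per(\chi)$, which contradicts Lemma \ref{periods}.
\end{proof}

\begin{remark}
Adjoining Casimir variables to $R_1$ and $R_2$ makes $X$ a Poisson submanifold of $\PP^k\times\PP^l$, for any $k,l\geq4$. So all these products carry product Poisson structures with no Poisson embedding in a projective space.
\end{remark}

\subsection{Cones and quantization.}
For $m,n\geq1$, the homogeneous coordinate ring of $X$ with respect to $\OO(m,n)$ is the Poisson subalgebra
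\[
R^{m,n}=\bigoplus_{k\geq0}(R_1)_{km}\otimes(R_2)_{kn}\ \subset\ R_1\otimes R_2 .
\]
For $m=n=1$ it is the Segre product of $R_1$ and $R_2$. The cone $\widehat X=\operatorname{Spec}R^{m,n}$ is smooth away from its vertex. One might hope to embed $\widehat X$ by allowing the ambient bracket to be inhomogeneous. This is an instance of the local embedding problem studied in \cite{Egi95,McM11}, and the same periods obstruct it.

\begin{theorem}\label{cones}
For all $m,n\geq1$, no neighbourhood of the vertex of $\widehat X$ has a Poisson embedding in a complex Poisson manifold.
\end{theorem}

\begin{proof}
Setting $w=1$ defines a Poisson map $\C^5\times\C^4\to\widehat X$. Its components at $(\xi,\eta)$ are the products of a monomial of degree $m$ in $\xi$ with a monomial of degree at most $n$ in $\eta$. This map is an immersion where $\xi\neq0$, and it sends $\{0\}\times\C^4$ to the vertex.

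Suppose that the part of $\widehat X$ in a small ball around the vertex embeds in a Poisson manifold $W$. Let $\mathcal U\subset\C^5\times\C^4$ be its preimage, and let $f\colon\mathcal U\to W$ be the composite Poisson map. The set
\[
T=\bigl((\Pi\setminus\{0\})\times S_2\bigr)\cap\mathcal U
\]
is connected, because its fibres over $S_2$ are punctured star-shaped open subsets of $\C^2$. So $T$ lies in one leaf $S$ of $\mathcal U$, which is an open subset of $\widehat S_1\times S_2$. Let $\chi'$ be the character of $A_S$ obtained from $\chi$ as in Example \ref{product}. For any sphere in $S_2$, its product with a sufficiently small $\xi\in\Pi\setminus\{0\}$ lies in $T$. Hence $\Per(\chi')=\Per(\chi)$.

The origin is a leaf of $\C^5$, so $f$ is an immersion along $S$. The Lie algebroid $B$ of \eqref{Phi} is therefore transitive. We claim that $\chi'\circ\Phi$ vanishes on its centre $\z$. Fix $\eta\in S_2$, a vector $\nu\in T_\eta\C^4$ with $db(\nu)=0$ and $dc(\nu)=1$, and a ball $D\subset\Pi$ centred at $0$ with $D\times\{\eta\}\subset\mathcal U$. Since $D\setminus\{0\}$ is simply connected, $\z$ is spanned over $(D\setminus\{0\})\times\{\eta\}$ by parallel sections. Let $\kappa$ be one of them. By Hartogs' theorem, it extends to a section of $f^*T^*W$ over $D\times\{\eta\}$. The function
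\[
\chi'(\Phi\kappa)=\langle\kappa,\,df(0,\nu)\rangle
\]
is constant on $D\setminus\{0\}$, because both $\kappa$ and the character are parallel. The right-hand side is holomorphic on $D$. It vanishes at $0$, because $f$ is constant on $\{0\}\times\C^4$. So the constant is zero. Thus $\chi'\circ\Phi$ vanishes on one fibre of $\z$, and by parallel transport on all of them.

Proposition \ref{chern} and \eqref{functorial} now show that $\Per(\chi')$ is finitely generated. This contradicts Lemma \ref{periods}.
\end{proof}

By a \emph{quantization} of a commutative algebra $R$ we mean an associative $\C[[\hbar]]$-algebra $Q$, without $\hbar$-torsion, such that $Q/\hbar Q=R$. The commutator divided by $\hbar$ induces a Poisson bracket on $R$. Kontsevich's star product \cite{Kon03} quantizes every Poisson bracket on a polynomial algebra, and it preserves degrees when the bracket is quadratic. Taking the components of bidegree $(km,kn)$ in the tensor product of the quantizations of $R_1$ and $R_2$, we get a quantization of $R^{m,n}$ that induces its given bracket.

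\begin{corollary}\label{quantum}
No quantization of $R^{m,n}$ that induces its given bracket is a quotient of a quantization of a polynomial algebra in finitely many variables. In particular, the Segre product of two graded quantized polynomial algebras need not be a quotient of a quantized polynomial algebra.
\end{corollary}

\begin{proof}
A surjection of $\C[[\hbar]]$-algebras would reduce modulo $\hbar$ to a surjection of Poisson algebras $\C[z_1,\dots,z_N]\to R^{m,n}$. This is a Poisson embedding of $\widehat X$ in $\C^N$, contrary to Theorem \ref{cones}.
\end{proof}

\subsection{An example with algebraic leaves.}
The leaf $S_2$ is transcendental. Part (1) of Theorem \ref{leaves} gives an obstruction that does not depend on this.

Let $\Sigma$ be a projective K3 surface, with an ample line bundle $L$ and a nonzero holomorphic $2$-form $\omega$. Let $\mathrm{At}(L)$ be the Atiyah algebroid of $L$, whose sections are the first order differential operators on $L$. We make $A=\mathrm{At}(L)\oplus\C$ a transitive Lie algebroid of rank four by setting
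\[
[(D,F),(D',F')]=\bigl([D,D'],\ Y(F')-Y'(F)+\omega(Y,Y')\bigr),
\]
where $Y$ and $Y'$ are the symbols of $D$ and $D'$. The dual bundle $q\colon A^*\to\Sigma$ has the linear Poisson structure
\[
\{l_a,l_{a'}\}=l_{[a,a']},\qquad\{l_a,q^*F\}=q^*(\rho(a)F),\qquad\{q^*F,q^*F'\}=0,
\]
where $l_a$ is the linear function defined by a section $a$. Let $\overline{A^*}$ be the fibrewise projective completion of $A^*$. It is a $\PP^4$-bundle over $\Sigma$.

\begin{theorem}\label{K3}
The Poisson structure of $A^*$ extends to the projective sixfold $\overline{A^*}$. This Poisson manifold has an ample Poisson line bundle and all its leaves are algebraic, but it has no Poisson immersion in a projective space.
\end{theorem}

\begin{proof}
Let $t_1$ and $t_2$ be the linear functions defined by the central sections $(\mathrm{id},0)$ and $(0,1)$. They are Casimirs. Cover $\Sigma$ by coordinate charts $U_i$ on which $L$ has a flat connection $\nabla^i$ and $\omega=d\theta_i$. Then
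\[
\sigma_i(Y)=\bigl(\nabla^i_Y,\,-\theta_i(Y)\bigr)
\]
is a flat splitting of $A$. For coordinates $x_1,x_2$ on $U_i$, let $p^i_k$ be the linear function defined by $\sigma_i(\partial_{x_k})$. In the coordinates $(x,p^i,t)$ on $A^*$, the Poisson bivector is $\sum_k\partial_{p^i_k}\wedge\partial_{x_k}$.

Fibrewise constant vertical vector fields extend to $\overline{A^*}$ and vanish along the divisor $H$ at infinity. So the bivector extends and vanishes along $H$. The leaves are the points of $H$ and the level sets of $(t_1,t_2)$ in $A^*$. All of them are algebraic.

A frame $e$ of $L$ defines a Lie algebroid $1$-cocycle $(D,F)\mapsto De/e$ on $A$, and hence a fibrewise constant Poisson vector field $v_e$ on $A^*$. These vector fields extend to $\overline{A^*}$ and satisfy $v_{ge}=v_e+\{\cdot\,,q^*\log g\}$. So the pullback of $L$ is a Poisson line bundle. The relatively ample bundle $\OO(H)$ is also one. Tensoring it with a high power of the pullback of $L$ gives an ample Poisson line bundle.

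Now consider the leaf $S=\{t_1=t_2=0\}\cong T^*\Sigma$, and the character $\chi$ of $A_S$ with $\chi(dt_1)=0$ and $\chi(dt_2)=1$. Over $q^{-1}(U_i)\cap S$, the Lie algebroid $A_S$ has the flat splitting
\[
\partial_{x_k}\longmapsto dp^i_k,\qquad\partial_{p^i_k}\longmapsto-dx_k .
\]
Its image consists of the covectors pulled back by the transpose $A^*|_{U_i}\to T^*U_i$ of $\sigma_i$, so it does not depend on the coordinates $x$. On an overlap we may therefore use the same $x$ for both splittings. There we have
\[
p^j_k-p^i_k=t_1\,(\nabla^j-\nabla^i)(\partial_{x_k})+t_2\,(\theta_i-\theta_j)(\partial_{x_k}).
\]
The cocycle \eqref{cocycle} is thus $q^*(\theta_i-\theta_j)$, and $[\chi]=\pm q^*[\omega]$.

The leaf $S$ is simply connected, and its zero section $\Sigma$ contains compact curves. Suppose that there is a Poisson immersion in some $\PP^N$. By Theorem \ref{leaves}(1), restricted to the zero section, $[\omega]$ is then a linear combination of first Chern classes of holomorphic line bundles on $\Sigma$. Such a combination has Hodge type $(1,1)$, whereas $[\omega]$ is a nonzero class of type $(2,0)$.
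\end{proof}

\begin{remark}
We do not know whether the conditions in Theorem \ref{leaves} are the only obstructions to a projective Poisson embedding in the presence of an ample Poisson line bundle. Also, Corollary \ref{quantum} concerns formal deformations of polynomial algebras. It makes no claim about arbitrary Artin--Schelter regular algebras.
\end{remark}

\appendix

\section{The Jacobi identities.}\label{jacobi}
The Jacobiator of a skew-symmetric biderivation is a derivation in each variable. It is therefore enough to evaluate it on triples of distinct generators.

We begin with \eqref{first}. The identity is immediate for the triples $(x,y,p_i)$. For the triples $(p_i,p_j,x)$ and $(p_i,p_j,y)$, it amounts to the equalities
\begin{align*}
[\zeta_1,\zeta_2]&=20x^2y\,\partial_x-20xy^2\,\partial_y=4y\zeta_1-4x\zeta_2,\\
[\zeta_1,\zeta_3]&=-10xy^2\,\partial_x+(4y^3-6x^3)\,\partial_y=6x\zeta_3+4y\zeta_2,\\
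[\zeta_2,\zeta_3]&=(6y^3-4x^3)\,\partial_x+10x^2y\,\partial_y=6y\zeta_3-4x\zeta_1 .
\end{align*}
For the remaining triple we compute
\begin{align*}
\{p_1,\{p_2,p_3\}\}&=-4x^2p_1+24y^2p_2+12xy\,p_3,\\
\{p_2,\{p_3,p_1\}\}&=24x^2p_1-4y^2p_2-12xy\,p_3,\\
\{p_3,\{p_1,p_2\}\}&=-20x^2p_1-20y^2p_2,
\end{align*}
and the sum is zero.

We turn to \eqref{second}. The Jacobiators of generators are homogeneous and $w$ is a Casimir, so we may put $w=1$. Let $\tau=\partial_s+z\partial_z$ and $g=s(z+1)$. For functions $F$ and $G$ of $(s,z)$, the bracket reads
\[
\{F,G\}=0,\qquad\{u,F\}=u\,\tau F,\qquad\{v,F\}=-v\,\tau F,\qquad\{u,v\}=\tau g .
\]
For the triple $(u,F,G)$, the Jacobiator is $u\,\tau F\,\tau G-u\,\tau G\,\tau F=0$, and likewise for $(v,F,G)$. For the triple $(u,v,F)$, it is
\[
\{u,-v\,\tau F\}+\{v,-u\,\tau F\}=(-\tau g\,\tau F-uv\,\tau^2F)+(\tau g\,\tau F+uv\,\tau^2F)=0 .
\]
The same formulas show that $c=uv-g$ is a Casimir. So is $b=ze^{-s}$, since $\tau b=0$.

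\end{document}
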